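# SHARP CONDITIONS FOR THE RATE $1/\sqrt n$ IN THE WASSERSTEIN METRICS FOR MULTIDIMENSIONAL STATIONARY PROCESSES. APPLICATION TO THE KNUDSEN GAS AND TO THE SINAI BILLIARD

Claude

*Autonomous unpublished manuscript*

We extend Pène's rate $1/\sqrt n$ in the multidimensional central limit theorem from the Kantorovich metric to every Wasserstein metric $W_p$, and from bounded to unbounded variables. For bounded variables and $p>1$, a decorrelation of order $\ell^{-p-1}$ suffices. For absolutely regular processes and $p>1$ we find the exact threshold, which in the bounded case is $\ell^{-p-1}\log \ell$. The results apply to the Knudsen gas and to the Sinai billiard.

## 0. Introduction.

0.1. *Context.* Let $(X_k)_{k\in\mathbb Z}$ be a centered stationary sequence in $\mathbb R^d$, with Euclidean norm $|\cdot|$. Put $S_n=X_1+\dots+X_n$ and $\Sigma=\sum_k\mathbb E[X_0\otimes X_k]$. Let $(G_t)$ be an independent Brownian motion with covariance $t\Sigma$. For $p\ge1$, $W_p(X,Y)$ is the infimum of $\|X-Y\|_p$ over all couplings. We study
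$$w_p(n):=W_p(S_n,G_n)=\sqrt n\,W_p(S_n/\sqrt n,G_1).$$
The rate $1/\sqrt n$ means that $w_p$ is bounded. Lattice variables show that no better rate holds in general.

Pène [13] proved that $w_1$ is bounded for bounded sequences whose decorrelation coefficients satisfy $\sum\ell\,\theta(\ell)<\infty$. We ask what is needed for $w_p$.

0.2. *Previous results.*

0.2.1. *One-dimensional processes.* For i.i.d. variables, a moment of order $p+2$ suffices (Rio [15], Bobkov [1]). For dependent variables, the case $p=1$ is treated by Dedecker and Rio [6]. The case $p=2$ is treated by Dedecker, Merlevède and Rio [5], under conditions of the type $\sum\ell^2\theta(\ell)<\infty$, and by Hafouta and Leppänen [10]. Liu and Austern [12] treat every $p$ for strongly mixing fields. For bounded sequences and integer $p$, they need a mixing rate $\ell^{-b}$ with $b>p+1$. Jirak [11] obtains the optimal rate for functions of i.i.d. innovations.

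0.2.2. *Multidimensional processes.* Bonis [3] obtains the rate $1/\sqrt n$ for independent vectors with moments of order $p+2$. In [4] he points out a logarithmic gain under fewer moments. Fang and Koike [8] obtain $\log n/\sqrt n$ for bounded locally dependent vectors. For geometrically ergodic chains, Zhang and Xie [19] obtain $1/\sqrt n$ when $p=1$ and $n^{-1/4}$ when $p\geq2$. Martingales are studied by Fang, Koike and Su [9], who also mention later work of Zhang and Xie on Markov chains. We claim no priority for rapidly mixing chains.

One obstacle, noted in [19], is that Rio's comparison of $W_p$ with the Zolotarev metric is one-dimensional. Bołbotowski and Bouchitté [2] extended it to $\mathbb R^d$ for $p=2$.

0.3. *Contents of the present paper.* Section 0.4 extends that comparison to all $p$ and $d$. Section 1 states the upper bounds and proves the matching lower bounds. To our knowledge, the thresholds obtained there for $p>1$ are new even when $d=1$. Sections 2 and 3 treat the two models of [13].

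The upper bounds are proved in the Appendix. We use Lindeberg's method with a self-bounding argument, as in [14] and [13]. We also use iterated differences in the manner of Tikhomirov [17], Rio's quantile truncation [16], and the moment recursion of Doukhan and Louhichi [7]. The new point is to weight all errors by the local transport distance introduced below.

0.4. *Smooth test functions for $W_p$.*

PROPOSITION 0.1. *Let $p\ge1$, let $\mu,\nu$ have moments of order $p$, and suppose $W:=W_p(\mu,\nu)>0$. There exist a $1$-Lipschitz function $\delta\ge W$ and a smooth function $g$ such that*
$$\|\delta\|_{L^p(\nu)}\le 2W,\qquad |D^jg|\le C_{j,p,d}\,\delta^{p-j}\quad(j\ge1),\qquad W^p\le2\int g\,d(\mu-\nu).$$

PROOF. By Kantorovich duality ([18], Theorem 5.10), there are $f_0\in L^1(\mu)$ and $f_1\in L^1(\nu)$, possibly taking infinite values, such that $f_0(x)-f_1(y)\le|x-y|^p$ everywhere. An optimal coupling is carried by the set $\mathcal C$ where equality holds. Put
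$$\delta(z)=W+\inf_{(x,y)\in\mathcal C}\max(|z-x|,|z-y|).$$
This function is $1$-Lipschitz. On $\mathcal C$ we have $\delta(y)\le W+|x-y|$, which gives the first inequality.

Take a maximal family of disjoint balls $B(z_i,\delta_i/100)$, where $\delta_i=\delta(z_i)$. The balls $B(z_i,\delta_i/32)$ cover $\mathbb R^d$, and the balls $B_i=B(z_i,\delta_i/16)$ have bounded overlap. So there is a partition of unity $(\psi_i)$ subordinate to $(B_i)$ with $|D^j\psi_i|\le C_j\delta_i^{-j}$. Choose $(x_i,y_i)\in\mathcal C$ with both points within $\delta_i$ of $z_i$, and set
$$c_i=\max\Big(\sup_{B_i}f_0,\ f_0(x_i)-(2\delta_i)^p\Big),\qquad g=\sum_ic_i\psi_i .$$
On $B_i$ we have $f_0\le c_i\le f_1+(\delta_i/8)^p$. Hence $f_0\le g\le f_1+(\delta/7)^p$, and $\int g\,d(\mu-\nu)\ge W^p-(2W/7)^p\geq W^p/2$.

Since $f_1(y_i)\le f_0(x_i)$, we have $|c_i-f_0(x_i)|\le(2\delta_i)^p$. If $B_i$ meets $B_{i'}$, then $f_0(x_i)\le f_1(y_{i'})+C\delta_i^p\le f_0(x_{i'})+C\delta_i^p$, and symmetrically. Thus $|c_i-c_{i'}|\le C\delta_i^p$. Differentiating $g=c_i+\sum_{i'}(c_{i'}-c_i)\psi_{i'}$ on $B_i$ gives the derivative bounds. □

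For $p>1$ and $j=\lceil p\rceil-1$, the Zolotarev distance $\zeta_p(\mu,\nu)$ is the supremum of $\int g\,d(\mu-\nu)$ over all $g$ with $|D^jg(x)-D^jg(y)|\le|x-y|^{p-j}$.

COROLLARY 0.2. *We have $W_p^p\le C_{p,d}\,\zeta_p$.*

PROOF. The function $g$ above satisfies this Hölder condition up to a constant. If $|x-y|\le\delta(x)/2$, use the bound on $D^{j+1}g$. Otherwise $\delta(x),\delta(y)\le3|x-y|$, and the bound on $D^jg$ suffices. □

## 1. Abstract theorems.

Let $\theta:\mathbb N^*\to[0,1]$ decrease to $0$. Let $Q:(0,1]\to[1,\infty)$ be nonincreasing and right continuous, with $\mathbb P(|X_0|>Q(u))\le u$. Put
$$h(u)=\min\{\ell\ge1:\theta(\ell)\le u\},\qquad R=hQ.$$
Integrals of these functions are over $(0,1)$ unless stated otherwise. We always assume $\int QR<\infty$.

Let $\pi(y)=\max(-1,\min(1,y))$. An *elementary factor at time $s$* is a variable $\pi(\langle e,X_s\rangle)$ with $|e|\le1$.

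HYPOTHESIS (H). *There are $K\geq1$ and an integer $r\ge1$ such that $|\mathrm{Cov}(\Psi,\Xi)|\le K\theta(\ell)$ for all $t,\ell\ge1$, whenever:*

- *$\Xi$ is a product of at most six elementary factors at times in $[t+\ell,\,t+\ell+\ell/r]$;*
- *$\Psi$ is either a product of at most five elementary factors at times $\le t$, or $F(S_t)$ with $\|F\|_\infty+\mathrm{Lip}(F)\le1$.*

HYPOTHESIS (B). *We have $\beta(\ell)\le K\theta(\ell)$, where $\beta(\ell)$ is the total variation distance between the law of $((X_t)_{t\le0},(X_t)_{t\ge\ell})$ and the product of its two marginals.*

Both (B) and strong mixing at rate $\theta$ imply (H). If $|X_0|\le1$, elementary factors are linear forms, and (H) is a condition of the same type as (1) in [13]. It involves six factors in the future where [13] has three. This number does not depend on $p$.

THEOREM 1.1. *Assume* (H), *and let $p\ge1$.*

(i) *If $\int QR^{p+1}<\infty$, or if $p>1$ and $\sup_u uQ(u)R(u)^{p+1}<\infty$, then*
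$$W_p(S_n/\sqrt n,\,G_1)\le C/\sqrt n\qquad\text{for all }n\geq1.$$

(ii) *If $\Sigma$ is invertible and $\int QR^2<\infty$, then $w_p(n)^p\le C\int QR^{p-1}\min(R^2,n)$.*

THEOREM 1.2. *Assume* (B), *and let $p>1$.*

(i) *If $uQ(u)R(u)^{p+1}\le C\log(2R(u))$ for all $u$, then $W_p(S_n/\sqrt n,G_1)\le C'/\sqrt n$.*

(ii) *Let $\Sigma$ be invertible, $b>\max(1,p-1)$ and $a\ge0$. If $uQ(u)R(u)^b\le C\log^a(2R(u))$ for all $u$, then for $n\ge2$,*
$$w_p(n)^p\le C'(1+\omega_n),\qquad \omega_n:=n\,(n\log n)^{(p-1-b)/2}(\log n)^a .$$

THEOREM 1.3 (Optimality). *Let $p>1$, and let $\theta$ and $Q$ be given. In each case below, there is a real centered stationary sequence with $\beta\le\theta$, $\mathbb P(|X_0|>Q(u))\le u$ and $\Sigma>0$ that has the stated property.*

(i) *If $uQR^{p+1}/\log(2R)$ is unbounded, then $w_p$ is unbounded.*

(ii) *If $b>1$, $a\geq0$ and $\limsup_{u\to0}uQR^b/\log^a(2R)>0$, then $\limsup_n w_p(n)^p/\omega_n>0$.*

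For bounded variables and $p>1$, the rate $1/\sqrt n$ therefore holds under (H) when $\theta(\ell)=O(\ell^{-p-1})$. It holds for all bounded sequences satisfying (B) *if and only if* $\theta(\ell)=O(\ell^{-p-1}\log\ell)$. If $\mathbb P(|X_0|>x)=O(x^{-s})$ and $\theta(\ell)=O(\ell^{-b})$, Theorem 1.1 applies when $p>1$ and $(p+1)/b+(p+2)/s\le1$.

Three questions are left open. We do not know whether the logarithm can be gained under (H) alone, or whether three factors would suffice in (H). We also prove no optimality statement for $p=1$.

PROOF OF THEOREM 1.3. Choose $u_j$ with $u_1\le1/2$ and $u_{j+1}\le u_j/2$, and put $h_j=h(u_j)$, $M_j=Q(u_j)$, $L_j=h_jM_j$. Let $\psi_j=jL_j^{-p-1}\log L_j$ in case (i), and $\psi_j=cL_j^{-b}\log^aL_j$ in case (ii). By the assumptions, we can choose the $u_j$ and $c$ so that $L_j\to\infty$ and
$$0<v_j:=\psi_j/M_j\le u_j/4,\qquad \psi_j\le1/L_j .$$

Independently for each $j$ and $s\in\mathbb Z$, a *run of type $j$* starts at $s$ with probability $q_j=v_j/h_j$. It occupies $[s,s+h_j)$ and carries an independent fair sign. Among the runs occupying time $t$, select those of highest type, and then the most recent one. Let $X_t$ be its sign times $M_j$, where $j$ is its type. Put $X_t=0$ if no run occupies $t$.

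We have $\mathbb P(|X_0|>Q(u))\le\sum_{u_j<u}v_j\le u$. Resampling the runs that start at times $\le0$ gives $\beta(\ell)\le2\sum_{h_j>\ell}v_j\le\theta(\ell)$, because $h_j>\ell$ implies $u_j<\theta(\ell)$. A positive proportion of the runs of type 1 meet no other run. Since the signs are independent, $\Sigma>0$.

Take $n=\lfloor c_0L_j^2/\log L_j\rfloor$. For large $j$, we have $n\ge2h_j$ and $nq_j\asymp\psi_jL_j/\log L_j\to0$. For $1\le s\le n-h_j+1$, consider the event that a run of type $j$ starts at $s$, no other run of type $j$ starts in $[1,n]$, and no run of higher type meets it. These events are disjoint, and each has probability at least $q_j/4$. On each of them, $|S_n|\ge L_j$ for at least one sign of that run. Hence $\mathbb P(|S_n|\ge L_j)\ge nq_j/16$.

If $c_0$ is small, then $\mathbb P(|G_n|\ge L_j/2)=o(nq_j)$. Therefore
$$w_p(n)^p\ge c\,L_j^p\,nq_j\asymp\psi_jL_j^{p+1}/\log L_j .$$
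This is of order $j$ in case (i), and of order $\omega_n$ in case (ii). □

COROLLARY 1.4. *Let $p>1$, and let $(X_k)$ be i.i.d., centered and square integrable. Then $w_p$ is bounded if and only if $\mathbb P(|X_0|>x)=O(x^{-p-2}\log x)$.*

PROOF. For sufficiency, apply Theorem 1.2(i) with $\theta=0$ and $Q(u)=C(u^{-1}\log(e/u))^{1/(p+2)}$. Conversely, let $n=\lfloor c_0x^2/\log x\rfloor$ with $c_0$ small and $x$ large. Considering the event that exactly one summand exceeds $x$ in norm, we get
$$\tfrac n2\,\mathbb P(|X_0|>x)\le\mathbb P(|S_n|\ge x/2)\le\mathbb P(|G_n|\ge x/4)+(4w_p(n)/x)^p\le Cx^{-p}.\qquad\square$$

## 2. Application to the Knudsen gas.

Let $T$ preserve a probability $\nu$, and let $0<\alpha<1$. In the model of [13], Section 2.1, the horizontal displacements between collisions are proportional to $X_k=a(Z_k)$. Here $(Z_k)$ is the stationary Markov chain with kernel $P(z,\cdot)=(1-\alpha)\delta_{Tz}+\alpha\nu$.

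THEOREM 2.1. *Let $p\ge1$. If $a$ is centered and belongs to $L^s(\nu)$ for some $s>p+2$, then $W_p(S_n/\sqrt n,G_1)\le C/\sqrt n$.*

PROOF. We have $P^\ell(z,\cdot)=(1-\alpha)^\ell\delta_{T^\ell z}+(1-(1-\alpha)^\ell)\nu$, so $\beta(\ell)\le(1-\alpha)^\ell$. With $Q(u)=Cu^{-1/s}$ and $h(u)\le C\log(e/u)$, the integral $\int QR^{p+1}$ is finite. Apply Theorem 1.1(i). □

Theorem 2.2.5 of [13] is the case where $p=1$ and $a$ is bounded.

## 3. Application to the Sinai billiard.

Let $(M,\nu,T)$ be the collision map of a Sinai billiard with finite horizon. We use the spaces $\mathcal H_{\eta,m}$ and seminorms $C^{(\eta,m)}_\phi$ of [13], Section 3.6. Their elements are the functions that are $\eta$-Hölder in the present and the next $m$ collisions. Let $C_\psi^{(\eta,s)}$ be the $\eta$-Hölder constant of $\psi$ along stable curves.

By [13] (Proposition 3.7.1 and the remark following it, with $R=2$), there is $\lambda<1$, depending on $\eta$, such that for $\phi\in\mathcal H_{\eta,m}$ and $\psi\in\mathcal H_{\eta,m'}$,
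$$|\mathrm{Cov}(\phi,\psi\circ T^n)|\le C\big(\|\phi\|_\infty+C_\phi^{(\eta,m)}\big)\big(\|\psi\|_\infty+C_\psi^{(\eta,s)}\big)\lambda^{n-2m}.\tag{3.1}$$

THEOREM 3.1. *Let $f:M\to\mathbb R^d$ be centered, with coordinates in $\mathcal H_{\eta,m_0}$, and let $S_n=\sum_{k=1}^nf\circ T^k$. For every $p\ge1$, we have $W_p(S_n/\sqrt n,G_1)\le C_p/\sqrt n$.*

PROOF. As in [13], we use $X_k=f\circ T^{-k}$, whose partial sums have the same laws. We check (H) with $r=2$. Put $l=\lfloor\ell/2\rfloor$.

We have $\Xi=\phi\circ T^{-(t+\ell+l)}$, where $\phi\in\mathcal H_{\eta/2,m_0+l}$ has uniformly bounded norm. We also have $\Psi=\psi\circ T^{-t}$, where $\psi$ is $F(\sum_{j=0}^{t-1}f\circ T^j)$ or a product of at most five functions $\pi(\langle e,f\circ T^j\rangle)$ with $j\ge0$. The constants $C^{(\eta/2,s)}_{f\circ T^j}$ decrease exponentially in $j$ ([13], proof of Lemma 3.8.2), so $C_\psi^{(\eta/2,s)}$ is uniformly bounded.

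Now (3.1), with exponent $\eta/2$, gives $|\mathrm{Cov}(\Psi,\Xi)|\le C\lambda^{\ell-l}\le C\lambda^{\ell/2}$. Theorem 1.1(i) applies. □

## APPENDIX

PROOF OF THEOREMS 1.1 AND 1.2. The constants $c,C$ never depend on $n$, on $k$, on truncation levels or on test functions.

### A.1. Truncation and moments.

For $x\ge R(1)$, put
$$\Theta(x)=\int Q\mathbf 1_{R>x},\qquad\gamma(x)=\int Q(R\wedge x)^2,\qquad\varepsilon(x)=x^{-3}\int QR(R\wedge x)^2 .$$
The functions $\varepsilon(x)$ and $x^{-2}\gamma(x)$ are nonincreasing, while $x^3\varepsilon(x)$ and $\gamma(x)$ are nondecreasing. Moreover,
$$1\le\gamma(x)\le x^3\varepsilon(x),\qquad\gamma(x)^2\le Cx^3\varepsilon(x),\qquad x\Theta(x)\le\int QR\mathbf 1_{R>x}\le x\varepsilon(x),\tag{A.1}$$
where the middle inequality is Cauchy–Schwarz. On $\{y<R\le2y\}$, the function $Q$ varies by a factor at most 2. Summing over dyadic $y$, we get
$$uQR^b\le C\log^a(2R)\quad\Longrightarrow\quad\Theta(x)\le C'x^{-b}\log^a(2x).\tag{A.2}$$

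Let $v(x)=\inf\{u:R(u)\le x\}$, $M_x=Q(v(x))$ and $h_x=h(v(x))$, with right limits if $v(x)=0$. Both $M_x$ and $h_x$ are nondecreasing in $x$, and
$$M_xh_x\le x,\qquad M_x\theta(h_x)\le\Theta(x),\qquad\mathbb E(|X_0|-M_x)_+\le\Theta(x).$$
The *truncation at level $x$*, written $\bar X_t$, is obtained by clipping each coordinate of $X_t$ to $[-M_x,M_x]$ and then centering. Thus $|\bar X_t|\le2\sqrt d\,M_x$ and $\mathbb E|X_t-\bar X_t|\le C\Theta(x)$.

Put $C_1=(r+1)^8$. Let $s_j$ be the sum of $|\mathbb E[\xi_1\cdots\xi_j]|$ over all times $-C_1h_x\le t_1\le\dots\le t_j=0$ and all coordinates $\xi_i$ of $\bar X_{t_i}$. Let $s_4'$ be the same sum for joint cumulants of order four.

LEMMA A.1. *Under* (H), *we have $|\mathbb E[X_0\otimes X_\ell]|\le C\int_0^{\theta(\ell)}Q^2$, and*
$$s_2\le C,\quad s_3\le C\gamma(x),\quad s'_4\le Cx^3\varepsilon(x),\quad s_4+s_5\le Cx^4\varepsilon(x),\quad s_6\le Cx^5\varepsilon(x).$$

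PROOF. Let $2\le j\le6$ and $D=t_j-t_1>0$. Take the smallest $i$ such that $\ell:=t_{i+1}-t_i\ge r(t_j-t_{i+1})$. Then $D\le2(r+1)^4\ell$. We claim that
$$|\mathrm{Cov}(\xi_1\cdots\xi_i,\ \xi_{i+1}\cdots\xi_j)|\le C\int_0^{\theta(\ell)}(Q\wedge M_x)^j .$$
Lower the clipping level to $M'=M_x\wedge Q(\theta(\ell))$, keeping the centering constants. By (H), the new covariance is at most $CM'^j\theta(\ell)$. Each factor changes only on an event of probability at most $\theta(\ell)$. The resulting error is bounded as claimed by the Hardy–Littlewood inequality, which bounds the mean of a product by the integral of the product of the quantile functions ([16], Lemma 2.1).

The same argument with $M_x=\infty$ gives the first assertion. For $j=4$, the claimed bound also holds for the cumulant. Indeed, the cumulant differs from this covariance by pairings that each contain a covariance across the gap.

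If $u<\theta(\ell)$, then $D\le Ch(u)$. Also $(h\wedge h_x)(Q\wedge M_x)\le R\wedge x$. Summing over the times therefore gives at most $Cb_j$, where $b_j=\int Q(R\wedge x)^{j-1}$. The terms with $D=0$ obey the same bound, by Hölder's inequality. Since $s_1=0$, we obtain
$$s_4'\le Cb_4,\qquad s_j\le Cb_j+Cx\sum_{i=2}^{j-2}s_is_{j-i}.$$
Now $b_2\le C$, $b_3=\gamma(x)$, and $b_j\le x^{j-1}\varepsilon(x)$ for $j\ge4$. In particular $s_4\le C(x+x^3\varepsilon(x))$, and (A.1) gives the remaining bounds. □

Consequently, let $Z$ be a sum of the $\bar X_t$, with coefficients in $[0,1]$, over a window of length at most $C_1h_x$. Then
$$|\mathbb EZ^{\otimes j}|\le Ch_xs_j,\qquad M_x\,\mathbb E|Z|^6\le Cx^6\varepsilon(x).\tag{A.3}$$

### A.2. Estimation of one step.

From now on in Sections A.2–A.4, set $X_t=\bar X_t=0$ and $S_t=0$ for $t\le0$. Fix $k\ge1$ and put
$$\Gamma_k=\tfrac12\mathbb E[X_k\otimes X_k]+\sum_{t=1}^{k-1}\mathbb E[X_k\otimes X_t].$$
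For a smooth vector field $V$, write $\Gamma:DV=\sum\Gamma_{ij}\partial_jV_i$, and define
$$\mathcal F_V(y)=\int_0^1X_k\cdot V(y+sX_k)\,ds-\Gamma_k:DV(y),\qquad\mathcal E_k(V)=\mathbb E\,\mathcal F_V(S_{k-1}).$$

Choose levels $R(1)\le L\le x_0\le\dots\le x_7$. Put $t_{-1}=k-1$ and, for $0\le i\le7$,
$$t_i=t_{i-1}-(r+1)^ih_{x_i},\qquad Y_i=S_{t_{i-1}}-S_{t_i}.$$
For $i\geq1$, these lengths allow (H) to be applied between the time $t_i$ and the window $(t_{i-1},k]$. Put $C_0=36\sqrt d\,C_1$.

PROPOSITION A.2. *Let $\Phi:\mathbb R^d\to[0,B]$ be $B$-Lipschitz. Suppose that*
$$|D^jV(z+y)|\le L^{-j}\Phi(z)\qquad\text{for all }z,\ |y|\le C_0x_7,\ 0\le j\le7 .$$
*Put $\mathcal A=\max_i\mathbb E\Phi(S_{t_i})$ and $\mathcal S=\max_i|\mathbb ED^2V(S_{t_i})|$. Under* (H),
$$|\mathcal E_k(V)|\le C\big[\gamma(x_7)\,\mathcal S+(x_7/L)^6\varepsilon(L)\,\mathcal A+B\,\mathcal D\big],$$
*where*
$$\mathcal D=\sum_{i=0}^6\frac{x_i}L\,\Theta(x_i)+\sum_{i=1}^7\Big(\frac{x_{i-1}}L\Big)^6\Theta(x_i).$$
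*Under* (B), *if $x_0=\dots=x_7$, one may take $\mathcal D=\Theta(x_7)$.*

PROOF. Write $\mathcal F=\mathcal F_V$ and $\nabla_i\mathcal F(y)=\mathcal F(y+Y_i)-\mathcal F(y)$. By induction,
$$\mathcal F(S_{k-1})=\sum_{i=1}^6\nabla_1\cdots\nabla_{i-1}\mathcal F(S_{t_i}+Y_0)+\nabla_1\cdots\nabla_6\mathcal F(S_{t_6}+Y_0).\tag{A.4}$$
The $i$th term is a signed sum of terms $\mathcal F(S_{t_i}+Y)$, where $Y$ is the sum of $Y_0$ and some of $Y_1,\dots,Y_{i-1}$. A bar on $Y$ or $\mathcal F$ means that all the variables in it are truncated, with $\Gamma_k$ unchanged.

*Step 1: replacing $S_{t_i}$ by an independent copy $S^*$.* Let $x=x_{i-1}$.

Under (B), we use $|\mathcal F|\le CB(1+|X_k|)$. The replacement costs at most
$$CB\big[M_x\theta(h_x)+\mathbb E(|X_k|-M_x)_+\big]\le CB\,\Theta(x_7).$$

Under (H), truncate at level $x$. Before and after the replacement, this costs at most $CB(1+M_xh_x/L)\Theta(x)\le CB(x/L)\Theta(x)$. Expand $V$ and $DV$ to order five at $S_{t_i}$. The polynomial part consists of derivatives of $V$ at $S_{t_i}$ times monomials of degree at most six. By (H), the replacement changes its mean by at most
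$$CB\,M_x\theta(h_{x_i})\sum_{j\le5}(M_xh_x/L)^j\le CB(x/L)^6\Theta(x_i).$$
The remainder is at most $CM_xL^{-6}\Phi(S_{t_i})(|\bar Y|^6+|\bar X_k|^6)$. For any sum $Z$ of truncated variables with times in $(t_{i-1},k]$, the quantity $|Z|^6$ is a polynomial of degree six. So (H) and (A.3) give
$$M_x\,\mathbb E[\Phi(S_{t_i})|Z|^6]\le Cx^6\big[\varepsilon(x)\mathcal A+B\Theta(x_i)\big].\tag{A.5}$$
This bounds the remainder. The same bound holds with $S^*$, by independence.

*Step 2: the decoupled terms.* Put $U(y)=\mathbb EV(S_{t_i}+y)$, so that $\mathbb E\mathcal F_V(S^*+Y)=\mathbb E\mathcal F_U(Y)$. We have $|D^jU|\le BL^{-j}$ everywhere, and $|D^jU(y)|\le\mathcal AL^{-j}$ for $|y|\le C_0x_7$.

Now truncate at level $x=x_7$, and let $E=|Y-\bar Y|+|X_k-\bar X_k|$. Distinguishing the cases $E\le x$ and $E>x$, we get
$$|\mathcal F_U(Y)-\bar{\mathcal F}_U(\bar Y)|\le B|X_k-\bar X_k|+CM_x(\mathcal A/L+B/x)E .$$
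The mean of this is at most $C[B+(x/L)\mathcal A]\Theta(x)$, and $\Theta(x)\le\varepsilon(L)$.

Put $Z_s=\bar Y+s\bar X_k$, and expand $U$ and $DU$ to order five at $0$. By (A.3), the mean of the remainder is at most $C(x/L)^6\varepsilon(x)\mathcal A$. The coefficients of the derivatives are as follows.

- The coefficient of $U(0)$ is $\mathbb E\bar X_k=0$.
- The coefficient of $DU(0)$ is $\Delta=\int_0^1\mathbb E[\bar X_k\otimes Z_s]\,ds-\Gamma_k$. The lags missing from $Y$ exceed $h_{x_0}$, and truncation changes each of the at most $Ch_x$ other covariances by at most $C\int_0^{v(x)}Q^2$. Hence $|\Delta|\le C\int QR\mathbf 1_{R>x_0}\le Cx\varepsilon(L)$.
- The coefficient of $D^2U(0)$ is $O(s_3)=O(\gamma(x))$, and $|D^2U(0)|\le\mathcal S$.
- The coefficient of $D^3U(0)$ is $\frac16\int_0^1\mathbb E[\bar X_k\otimes Z_s^{\otimes3}]\,ds-\frac12\Gamma_k\otimes\mathbb E\bar Y^{\otimes2}$, symmetrized in its last three indices. Write the fourth moment as three pairings plus a cumulant, and use $\mathbb EZ_s^{\otimes2}=\mathbb E\bar Y^{\otimes2}+O(1)$. The coefficient becomes $\frac12\Delta\otimes\mathbb E\bar Y^{\otimes2}+O(1+s_4')=O(x^3\varepsilon(L))$.
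- The coefficients of $D^4U(0)$, $D^5U(0)$ and $D^6U(0)$ are $O(s_5+xs_3)$, $O(s_6+xs_4)$ and $O(xs_5)$. For $j=4,5,6$, the coefficient of $D^jU(0)$ is thus $O(x^j\varepsilon(x))$.

All these contributions satisfy the stated bound.

*Step 3: the last term of* (A.4). Let $\Omega_0$ be the event that $|X_k|,|Y_0|,\dots,|Y_7|$ are all at most $C_0x_7/9$. Truncation at level $x_7$ and Markov's inequality give $M_{x_7}\mathbb P(\Omega_0^c)\le C\Theta(x_7)$. The last term of (A.4) is bounded by
$$C(1+|X_k|)\big[\Phi(S_{t_7})\,\varpi+B\mathbf 1_{\Omega_0^c}\big],\qquad\varpi=\max_{1\le i\le6}\min(1,|Y_i|/L)^6 .$$
With $x=x_6$, its mean is at most $CM_x\mathbb E[\Phi(S_{t_7})\varpi]+CB\Theta(x)$. Truncating at level $x$, we have
$$\varpi\le C\sum_{i=1}^6\big(|\bar Y_i|^6/L^6+|Y_i-\bar Y_i|/L\big).$$
Under (H), apply (A.5) with $i=7$ to the first terms. The second terms contribute at most $CB(x/L)\Theta(x)$.

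Under (B), we have $\mathbb E[\Phi(S_{t_7})\varpi]\le\mathcal A\,\mathbb E\varpi+CB\theta(h_x)$. Finally, $M_x\mathbb E\varpi\le C(x/L)^6\varepsilon(L)$ by (A.3). □

### A.3. Summation of the steps.

Suppose that $\Sigma$ is invertible. Our hypotheses are preserved by linear contractions, so we may assume $\Sigma=\sigma^2I$. We may also assume $\int Q^p<\infty$, which holds whenever the announced bounds are finite.

These bounds are nondecreasing in $n$ up to a constant factor. It therefore suffices to consider $n$ such that
$$W:=w_p(n)=\max_{t\le n}w_p(t),$$
with $W$ larger than any prescribed constant.

Choose $\tau\asymp W^2$ with $\|G_\tau\|_p=W/4$, and put $N=n+\tau$. Then $W/2\le W_p(S_n+G_\tau,G_N)\le W$. Let $g$ and $\delta$ be given by Proposition 0.1 for these two laws, with $\nu$ the law of $G_N$. Put $g_m(z)=\mathbb Eg(z+G_m)$. Then
$$W^p\le C\sum_{k=1}^n\Delta_k,\qquad\Delta_k=\mathbb Eg_{N-k}(S_k)-\mathbb Eg_{N-k+1}(S_{k-1}).\tag{A.6}$$

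Fix $q$ with $\max(1,p-1)<q<p$, or $q=1$ if $p=1$. Define $\rho_m(z)=\|\delta(z+G_m)\|_q$. This function is $1$-Lipschitz in $z$, is at least $W/2$, and satisfies $|\rho_m-\rho_{m'}|\le C|m-m'|^{1/2}$.

LEMMA A.3. *For $1\le j\le8$,*
$$|D^jg_m|\le C\rho_m^{p-1}(\rho_m+\sqrt m)^{1-j}.\tag{A.7}$$
*There is $c_2>0$ such that, for integers $0\le t\le n$,*
$$\|\rho_m(S_t)\|_p+\|\rho_m(G_t)\|_p\le CW\qquad\text{if }N/2\le t+m\le N,\tag{A.8}$$
$$\|\rho_m(S_t)\|_q\le CW\qquad\text{if }p>1\text{ and }N/2\le t+m\le(1+c_2)N.\tag{A.9}$$

PROOF. Put $j-1$ derivatives on the Gaussian kernel. Since $q>p-1$, Hölder's inequality gives $|D^jg_m|\le Cm^{(1-j)/2}\rho_m^{p-1}$. This proves (A.7) at points where $\delta(z)\le\sqrt m$.

Otherwise $\rho_m(z)\asymp\delta(z)$. Split $\nabla g$ with a smooth cutoff equal to 1 on $B(z,\delta(z)/4)$ and supported in $B(z,\delta(z)/2)$. Differentiating the inner part directly gives $C\delta(z)^{p-j}$. For the outer part, differentiate the kernel. The Gaussian tail gives $Cm^{(1-j)/2}\delta(z)^{p-1}(\sqrt m/\delta(z))^{j-1}$, which is the same bound.

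For $s\in\{p,q\}$, we have $\|\rho_m(S_t)\|_s\le\|\delta(S_t+G_m)\|_s\le W+\|\delta(G_{t+m})\|_s$. In the range of (A.8), the density of $G_{t+m}$ with respect to $\nu$ is bounded. In the range of (A.9), it is bounded in $L^{p/(p-q)}(\nu)$ if $c_2$ is small. It remains to use $\|\delta\|_{L^p(\nu)}\le2W$. □

Fix $k$, and put $m=N-k$, $L=\sqrt m\ge cW$, $V=\nabla g_m$ and $\rho=\rho_m$. Let $\eta_k=\sum_{\ell\ge k}|\mathbb E[X_0\otimes X_\ell]|$, so that $|\Gamma_k+\Gamma_k^{\mathsf T}-\Sigma|\le C\eta_k$. Taylor's formula in the variable $m$, together with (A.7) and (A.8), gives
$$|\Delta_k-\mathcal E_k(V)|\le CW^{p-1}(\eta_kL^{-1}+L^{-3}).\tag{A.10}$$

Choose parameters
$$\Lambda'\ge L,\qquad L\le x_0\le\dots\le x_7=:\Lambda\le\sqrt{N\log N}.$$
Mollifying the indicator of $\{\rho\le3x/2\}$ at scale $x/2$ gives a function $\chi_x$ with $|D^j\chi_x|\le Cx^{-j}$. It equals 1 on $\{\rho\le x\}$ and 0 on $\{\rho>2x\}$. For $p>1$, write
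$$V=V^0+\sum_{x\in\{\Lambda',2\Lambda',4\Lambda',\dots\}}V^x,\qquad V^0=\chi_{\Lambda'}V,\quad V^x=(\chi_{2x}-\chi_x)V .$$
By dominated convergence, $\mathcal E_k$ may be applied term by term. For $p=1$, simply take $V^0=V$.

A.3.1. *Control of $\mathcal E_k(V^x)$.* We have $|D^jV^x|\le Cx^{p-1-j}\mathbf 1_{\rho\ge x}$. Apply Proposition A.2 with the scale and all the levels equal to $c_1x$, where $c_1=1/(4C_0)$. Take $B=Cx^{p-1}$ and $\Phi=B\min(1,(4\rho/x-2)_+)$.

The times $t=\max(t_i,0)$ involved satisfy $k-t\le Cx$. Since $x$ is large, $\rho\le\rho_{N-t}+x/4$. So (A.8) gives $\mathbb P(\rho(S_t)>x/2)\le C(W/x)^p$. Thus $\mathcal A\le CW^p/x$ and $\mathcal S\le CW^p/x^3$. Summing over $x$, we obtain
$$\sum_x|\mathcal E_k(V^x)|\le C\frac{W^p}L\Big(\frac{\gamma(L)}{L^2}+\varepsilon(L)\Big)+C\int QR^{p-1}\mathbf 1_{R>c_1\Lambda'} .\tag{A.11}$$

A.3.2. *Control of $\mathcal E_k(V^0)$.* We have $|D^jV^0|\le CL^{-j}(\rho\wedge2\Lambda')^{p-1}$. Apply Proposition A.2 with the chosen levels, $B=C\Lambda'^{\,p-1}$, and
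$$\Phi(z)=C\sup_{|y|\le C_0\Lambda}(\rho(z+y)\wedge2\Lambda')^{p-1}.$$
The times $t=\max(t_i,0)$ satisfy $k-t\le C\Lambda\le N/4$.

Let $s=c_2\min(\Lambda^2,N)$. Comparing Gaussian densities gives
$$\rho_m(z+y)^q\le e^{C|y|^2/s}(1+s/m)^{d/2}\rho_{m+s}(z)^q.$$
By (A.9), and trivially when $p=1$, it follows that
$$\mathcal A\le Ce^{C\Lambda^2/N}(\Lambda/L)^dW^{p-1}.\tag{A.12}$$

Next we show that
$$\mathcal S\le CW^{p-1}(N^{-1}+WL^{-3}).\tag{A.13}$$
If $m\ge N/2$, this follows directly from (A.8). Otherwise $t\ge N/4$. Couple $S_t$ with a copy of $G_t$ at $L^p$-distance at most $W$. At each interpolation point between them, $\rho$ has $L^p$-norm at most $CW$. Hölder's inequality then gives
$$|\mathbb ED^2V^0(S_t)-\mathbb ED^2V^0(G_t)|\le CL^{-3}W^p.$$
Two Gaussian integrations by parts give $|\mathbb ED^2V^0(G_t)|\le Ct^{-1}\|\rho(G_t)\|_p^{p-1}\le CW^{p-1}/N$. This proves (A.13).

Combining (A.10)–(A.13) with $W\le CL$, we get $|\Delta_k|\le C(W^{p-1}\mathsf a_k+\mathsf b_k)$, where
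$$\mathsf a_k=\frac{\eta_k}L+\gamma(\Lambda)\Big(\frac1N+\frac W{L^3}\Big)+e^{C\Lambda^2/N}\Big(\frac\Lambda L\Big)^{d+6}\varepsilon(L),$$
$$\mathsf b_k=\Lambda'^{\,p-1}\mathcal D+\int QR^{p-1}\mathbf 1_{R>c_1\Lambda'}.$$
By (A.6) and Young's inequality,
$$W^p\le C\Big(\sum_{k=1}^n\mathsf a_k\Big)^p+C\sum_{k=1}^n\mathsf b_k .\tag{A.14}$$

### A.4. End of the proof in the regular case.

Suppose $\int QR^2<\infty$. Then $\gamma$ is bounded and $\sum\eta_k\le C\int Q^2h^2<\infty$. Also $\sum_kWL^{-3}\le CW/\sqrt\tau\le C$. So the first two terms of $\mathsf a_k$ have bounded sums. We will also use that $\varepsilon(x)\le x^{-b'}\int QR^{b'}$ for $1\le b'\le3$.

1. *Theorem* 1.1(ii) *and the first case of* (i). Take $\Lambda'=x_i=L$. Then
$$\sum_k\varepsilon(L)\le\int QR\sum_{j\ge1}j^{-3/2}(R^2\wedge j)\le C\int QR^2 ,$$
so $\sum\mathsf a_k\le C$. Moreover $\mathsf b_k\le C\int QR^{p-1}\mathbf 1_{R>c_1L}$. At most $C\min(R^2,n)$ indices $k$ satisfy $c_1L<R$. Now (A.14) gives the result.

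2. *The second case of Theorem* 1.1(i). By (A.2), $\Theta(x)\le Cx^{-p-1}$. Hence $\varepsilon(x)\le Cx^{-b'}$ for some $b'>2$. For a small $\kappa>0$, take
$$\lambda=\min(m,N/m)^\kappa,\qquad\Lambda'=\lambda L,\qquad x_i=\lambda^{4^i}L .$$
Then $\Lambda\le\sqrt N$, and the last term of $\mathsf a_k$ is at most $Cm^{C\kappa-b'/2}$, which is summable. Each term of $\mathcal D$ is at most $CL^{-p-1}\lambda^{-p}$. Hence
$$\mathsf b_k\le\frac C{m\lambda}\le\frac Cm\big(m^{-\kappa}+(m/N)^\kappa\big).$$
The sum over $k$ is bounded independently of $N$, so $W\le C$.

3. *Theorem* 1.2. Part (i) is the case $b=p+1$, $a=1$ of part (ii). For a small $\kappa>0$, take
$$\Lambda'=x_i=\Lambda=\min\big(L^{1+\kappa},\ \kappa\sqrt{N\log N}\big).$$
This is at least $L$, because $N$ is large.

By (B) and (A.2), $\mathsf b_k\le C\phi(\Lambda)$, where $\phi(x)=x^{p-1-b}\log^a(2x)$. Since $p-1-b<0$,
$$\sum_k\mathsf b_k\le C\sum_{j\le n}\phi\big(j^{(1+\kappa)/2}\big)+Cn\,\phi\big(\sqrt{n\log n}\big)\le C(1+\omega_n).$$

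If $\Lambda^2>N$, then $N\le m^{1+\kappa}$. In all cases, therefore, $e^{C\Lambda^2/N}(\Lambda/L)^{d+6}\le Cm^{C\kappa}$, where the constant in the exponent does not depend on $\kappa$. If $b>2$, we get $\sum\mathsf a_k\le C$ as in case 2.

If $b\le2$, fix $b'\in(1,b)$. Then $\gamma(x)\le Cx^{2-b'}$, $\varepsilon(x)\le Cx^{-b'}$ and $\eta_k\le Ck^{1-b'}$. Since $N^{-1}+WL^{-3}\le C/m$,
$$\sum_k\mathsf a_k\le C\sum_k\big(k^{1-b'}m^{-1/2}+m^{C\kappa-b'/2}\big)\le Cn^{1-b'/2+C\kappa}.$$
We have $p(2-b)<p+1-b$, because $(p-1)(b-1)>0$. For $b'$ close to $b$ and $\kappa$ small, it follows that $(\sum\mathsf a_k)^p\le C\omega_n$. In both cases, (A.14) gives the theorem.

### A.5. Degenerate case.

It remains to prove part (i) of each theorem when $\Sigma$ is singular. The hypotheses give $\int R^{\max(p,2)}<\infty$. The projection of $(X_k)$ on the range of $\Sigma$ is covered by the regular case. So it suffices to bound $\|\langle e,S_n\rangle\|_p$ for unit vectors $e\in\ker\Sigma$. Put $\xi_k=\langle e,X_k\rangle$ for $k\in\mathbb Z$.

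Since $\sum\eta_k<\infty$, the sums $\langle e,S_n\rangle$ are bounded in $L^2$. This settles the case $p\le2$. It also implies that $\xi_k=\chi_k-\chi_{k-1}$ for a stationary sequence $(\chi_k)$ in $L^2$. We may assume $\mathbb E(\chi_0\mid\mathcal I)=0$, where $\mathcal I$ is the invariant $\sigma$-field.

Let $p>2$ and $y>0$. Let $f$ be odd, equal to 0 on $[0,y]$ and to 1 on $[y+1,\infty)$, and affine in between. Put $F_n=f(\chi_0-\chi_{-n})$ and $P_n=\mathbb P(|\chi_0-\chi_{-n}|>y)$. By (H) with truncation, and by the Hardy–Littlewood inequality,
$$|\mathbb E[F_n\xi_\ell]|\le C\int_0^{\theta(\ell)\wedge P_n}Q .$$
The Cesàro means of $\xi_1+\dots+\xi_j$ converge in $L^2$ to $-\chi_0$. Hence
$$|\mathbb E[F_n\chi_0]|\le\sum_{\ell\ge1}|\mathbb E[F_n\xi_\ell]|\le C\int_0^{P_n}R .$$

By the ergodic theorem, the laws of $(\chi_0,\chi_{-n})$ converge in Cesàro mean to that of $(\chi,\chi')$, a pair of copies of $\chi_0$ that are conditionally independent given $\mathcal I$. Put $U=\chi-\chi'$. By exchangeability, and by the concavity of $P\mapsto\int_0^PR$,
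$$\mathbb E\big[|U|\mathbf 1_{|U|\ge y+1}\big]\le\mathbb E[Uf(U)]=2\,\mathbb E[\chi f(U)]\le C\int_0^{\mathbb P(|U|\ge y)}R .$$
Multiply by $y^{p-2}$, integrate over $0<y<y_0$, and apply Hölder's inequality:
$$\big\|(|U|-1)_+\wedge y_0\big\|_p^p\le C\|R\|_p\,\big\||U|\wedge y_0\big\|_p^{p-1}.$$
Letting $y_0\to\infty$ shows that $U\in L^p$. Jensen's inequality gives $\|\chi\|_p\le\|U\|_p$, so $\|\langle e,S_n\rangle\|_p\le2\|U\|_p$ for all $n$. □
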